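# Incomparability and related cardinal functions on ultraproducts: a short proof of a theorem of Shelah and Spinas

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Shelah and Spinas proved the consistency of
$$C\Big(\prod_{i<\kappa}B_i/D\Big)<\Big|\prod_{i<\kappa}C(B_i)/D\Big|$$
for Boolean algebras $B_i$ and an ultrafilter $D$, where $C$ is incomparability, spread, hereditary Lindelöf number, hereditary density, character or $\pi$-character. We give a short proof from the same large cardinals. The ultraproduct is constructed first, and the factors and the ultrafilter are then obtained by reflection. Neither Magidor forcing nor scales are needed.

## Introduction

Monk [M] asked, for various cardinal characteristics $C$, whether there can be Boolean algebras $B_i$, $i<\kappa$, and an ultrafilter $D$ on $\kappa$ with
$$C\Big(\prod_{i<\kappa}B_i/D\Big)<\Big|\prod_{i<\kappa}C(B_i)/D\Big|.\tag{$*$}$$
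Magidor and Shelah [MSh] found a model of $(*)$ for length. By [RoSh, §1.2], their model also serves for $\pi$-character. Shelah and Spinas [ShSp] proved $(*)$ consistent for incomparability ($Inc$), spread ($s$), hereditary Lindelöf number ($hL$), hereditary density ($hd$), character ($\chi$) and $\pi$-character ($\pi\chi$). Shelah [Sh] later added irredundance. We prove the theorem of [ShSp] in the following form.

*Suppose that $\kappa$ is supercompact and that there is an inaccessible cardinal above $\kappa$. Then in some forcing extension there are a normal measure $D$ on $\kappa$ and cardinals $\lambda_i$ with $|\prod_{i<\kappa}\lambda_i/D|=\kappa^{++}$ such that, for each $C\in\{Inc,s,hL,hd,\chi,\pi\chi\}$, there are Boolean algebras $B_i$ with $C(B_i)=\lambda_i$ and $C(\prod_{i<\kappa}B_i/D)=\kappa^+$.*

The proof in [ShSp] starts from the factors. It makes a supercompact cardinal $\mu$ singular by Magidor forcing and builds linear orders from scales at the limit points of the generic sequence. Entangledness must then be carried through the forcing, through this construction and through the ultraproduct.

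We start from the ultraproduct, and these three steps disappear. Suppose that $\kappa$ is supercompact, $2^\kappa=\lambda$ is weakly inaccessible, and $B$ is an algebra of size $\lambda$ in which the supremum $C(B)=\lambda$ is not attained. By an argument of Solovay, $B$ and the witnesses for $C(B)=\lambda$ belong to the ultrapower by some normal measure on $\kappa$. So $B$ already is an ultraproduct, and Łoś's theorem computes the invariants of its factors. We then turn $\lambda$ into $\kappa^{++}$, adding neither $\kappa$-sequences nor a witness of size $\lambda$. The right side of $(*)$ remains $\lambda$, while the left side drops to $\kappa^+$. Our $\kappa$ plays the parts of both $\kappa$ and $\mu$ of [ShSp], so our factors are smaller than the index set, whereas theirs are larger.

Several ingredients are borrowed. The product of Cohen forcing with the ground model Levy collapse comes from [MSh]. Solovay's argument (see [SRK], and [HH] for the term "capturing") also appears in [ShSp], where it supplies the measures for Magidor forcing. Lemma 1.2 adapts to a partial order Shelah's argument that entangled orders have narrow interval algebras (see [M, p. 225]). From [ShSp] we take the pattern of the $\Delta$-system argument in Lemma 1.3, the idea of treating even and odd coordinates differently, and the linear order used for $\chi$ and $\pi\chi$. Apart from Laver's indestructibility theorem and textbook facts, everything is proved below.

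A sequence $\langle b_\gamma:\gamma<\theta\rangle$ in a Boolean algebra is *incomparable* if $b_\gamma\not\le b_\delta$ whenever $\gamma\ne\delta$. It is *ideal-independent*, *right-separated* or *left-separated* if no $b_\gamma$ lies in the ideal generated by the $b_\delta$ with $\delta\neq\gamma$, with $\delta<\gamma$, or with $\delta>\gamma$, respectively. We use the standard descriptions from [M].

**Fact.** *For an infinite Boolean algebra $B$, the cardinals $Inc(B)$, $s(B)$, $hL(B)$, $hd(B)$ are the suprema of the cardinals $\theta$ such that $B$ has a sequence of length $\theta$ which is, respectively, incomparable, ideal-independent, right-separated, left-separated.*

For an ultrafilter $U$ on $B$, let $\pi\chi(U)$ be the least size of a set $Y\subseteq B\setminus\{0\}$ such that every member of $U$ lies above a member of $Y$. Requiring $Y\subseteq U$ gives $\chi(U)$, so $\pi\chi(U)\le\chi(U)$. The suprema over all $U$ are $\pi\chi(B)$ and $\chi(B)$. In all six cases, $C^+(B)$ denotes the least cardinal strictly above all the cardinals whose supremum is taken.

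The model is built in §1 and applied there to incomparability. The other five characteristics are treated in §2.

## 1. Incomparability

Throughout, $\kappa$ is an inaccessible cardinal. An ordinal is *even* if it has the form $2i=2\cdot i$.

**Definition 1.1.** (1) For distinct $p,q\in{}^\kappa2$ let $\Delta(p,q)$ be the least ordinal at which they differ. Write $p\prec q$ if $\Delta(p,q)$ is even and $p$ has the value $0$ there. Let
$$a(p)=\{q\in{}^\kappa2:q\preceq p\}.$$

(2) For $\sigma:{}^{<\kappa}2\to2$ and $x\in{}^\kappa2$ define $\sigma*x\in{}^\kappa2$ by
$$(\sigma*x)(2i)=\sigma(x{\restriction}i),\qquad(\sigma*x)(2i+1)=x(i).$$

The relation $\prec$ is transitive. Indeed, if $p\prec q\prec q'$, then $q$ has the value $1$ at $\Delta(p,q)$ and $0$ at $\Delta(q,q')$. So these ordinals differ, and the smaller one witnesses $p\prec q'$. Thus $p\preceq q$ implies $a(p)\subseteq a(q)$.

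If $x\ne y$, then $\Delta(\sigma*x,\sigma*y)=2\Delta(x,y)+1$ is odd. Hence
$$\sigma*x\in a(\sigma*y)\iff x=y.\tag{1}$$

**Lemma 1.2.** *Let $t$ be a Boolean term in $n$ variables, and let $s_0,\dots,s_{n-1}\in{}^{<\kappa}2$ be distinct and of equal length. There is $e\in{}^n2$ such that the following holds, also in every forcing extension. If for each $l<n$ the points $p_l,p'_l\in{}^\kappa2$ extend $s_l$, with $p_l\preceq p'_l$ when $e(l)=0$ and $p'_l\preceq p_l$ when $e(l)=1$, then*
$$t(a(p_l):l<n)\subseteq t(a(p'_l):l<n).$$

*Proof:* Consider arbitrary extensions $p_l$ of the $s_l$, and let $b=t(a(p_l):l<n)$. If $q$ does not extend $s_k$, then whether $q\in a(p_k)$ is settled at the first difference between $q$ and $s_k$. So for $q$ extending none of the $s_k$, membership in $b$ does not depend on the choice of the $p_k$.

For $q$ extending $s_l$, the truth values of "$q\in a(p_k)$", $k\ne l$, are likewise determined by $s_l$ and $s_k$. Therefore the truth value of "$q\in b$" is obtained from that of "$q\in a(p_l)$" by a function $g_l:2\to2$ computed from $t,s_0,\dots,s_{n-1}$ alone. Every function from $2$ to $2$ is monotone. Put $e(l)=0$ if $g_l$ is nondecreasing, and $e(l)=1$ otherwise. Passing from $p_l$ to $p'_l$ enlarges $a(p_l)$ in the first case and shrinks it in the second, so no point leaves $b$. $\square$

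For a cardinal $\lambda>\kappa$, let $Q$ be the set of partial functions from $\lambda\times{}^{<\kappa}2$ to $2$ of size less than $\kappa$, ordered by reverse inclusion. This is the forcing for adding $\lambda$ Cohen subsets of $\kappa$. We regard the generic object as a sequence $\bar\sigma=\langle\sigma_\alpha:\alpha<\lambda\rangle$ of functions from ${}^{<\kappa}2$ to $2$.

Suppose that $\bar x=\langle x_{\alpha,\xi}:\xi\le\alpha<\lambda\rangle$ is a one-to-one family in ${}^\kappa2$, with range $X$. For $y=x_{\alpha,\xi}$ put $h(y)=\alpha$ and $p(y)=\sigma_\alpha*y$. Let $B(\bar x,\bar\sigma)$ be the algebra of subsets of ${}^\kappa2$ generated by the sets $a(p(y))$, $y\in X$.

**Lemma 1.3.** *Suppose that $\lambda=\kappa^{++}$ and that $\bar x$ belongs to the ground model. Then $Q$ forces that for every sequence $\langle b_\gamma:\gamma<\lambda\rangle$ in $B(\bar x,\bar\sigma)$ there are $\gamma<\delta$ with $b_\gamma\subseteq b_\delta$.*

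*Proof:* Let $r$ force that $\langle\dot b_\gamma:\gamma<\lambda\rangle$ is such a sequence. For each $\gamma$ choose $r_\gamma\le r$, a term $t_\gamma$ and distinct $y_{\gamma,l}\in X$, $l<n_\gamma$, with
$$r_\gamma\Vdash\dot b_\gamma=t_\gamma\big(a(\dot p(y_{\gamma,l})):l<n_\gamma\big).$$
Since $\kappa$ is inaccessible, we may extend $r_\gamma$ so that its domain is $u_\gamma\times{}^{<i_\gamma}2$. Here $u_\gamma\in[\lambda]^{<\kappa}$ contains all $h(y_{\gamma,l})$, and $i_\gamma<\kappa$ is so large that the $y_{\gamma,l}{\restriction}i_\gamma$, $l<n_\gamma$, are distinct. Then $r_\gamma$ decides $\dot p(y_{\gamma,l}){\restriction}2i_\gamma$, say as $s_{\gamma,l}$, and the $s_{\gamma,l}$, $l<n_\gamma$, are distinct.

As $(\kappa^+)^{<\kappa}=\kappa^+$, there is $Y\in[\lambda]^\lambda$ such that the $u_\gamma$, $\gamma\in Y$, form a $\Delta$-system, with root $u$ say. The set $h^{-1}[u]$ has size at most $\kappa^+$. So there are at most $\kappa^+$ possibilities for the data
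$$t_\gamma,\quad n_\gamma,\quad i_\gamma,\quad\langle s_{\gamma,l}:l<n_\gamma\rangle,\quad r_\gamma{\restriction}(u\times{}^{<\kappa}2),\quad\{(l,y_{\gamma,l}):h(y_{\gamma,l})\in u\}.$$
Fix $\gamma<\delta$ in $Y$ with the same data, and write $t,n,i,s_l$ for the common values. Take $e$ from Lemma 1.2.

The union $r_\gamma\cup r_\delta$ is a condition. If $h(y_{\gamma,l})\in u$, then $y_{\gamma,l}=y_{\delta,l}$. For every other $l$ we have $h(y_{\gamma,l})\in u_\gamma\setminus u$ and $h(y_{\delta,l})\in u_\delta\setminus u$, and we extend the condition by
$$\big(h(y_{\gamma,l}),\,y_{\gamma,l}{\restriction}i\big)\mapsto e(l),\qquad\big(h(y_{\delta,l}),\,y_{\delta,l}{\restriction}i\big)\mapsto1-e(l).$$
These arguments are new, because their second coordinates have length $i$. They are pairwise distinct, by the choice of $i$ and because $u_\gamma\setminus u$ and $u_\delta\setminus u$ are disjoint.

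For these $l$, the resulting condition forces $\dot p(y_{\gamma,l})$ to extend $s_l{}^\frown e(l)$ and $\dot p(y_{\delta,l})$ to extend $s_l{}^\frown(1-e(l))$. Since $s_l$ has even length, it forces the hypothesis of Lemma 1.2, and hence $\dot b_\gamma\subseteq\dot b_\delta$. $\square$

The next lemma provides the ultrafilter. Ultrapowers are identified with their transitive collapses.

**Lemma 1.4** (Solovay). *If $\kappa$ is $2^\kappa$-supercompact, then every $z\in H((2^\kappa)^+)$ belongs to $Ult(V,D)$ for some normal measure $D$ on $\kappa$.*

*Proof:* The membership relation on the transitive closure of $\{z\}$ can be coded by a subset of $\mathcal P(\kappa)$, and an inner model containing the code contains $z$. So it suffices to treat subsets of $\mathcal P(\kappa)$.

Call $Z\subseteq\mathcal P(\nu)$ *captured at $\nu$* if there are a normal measure $D$ on $\nu$ and sets $Z_i\subseteq\mathcal P(i)$, $i<\nu$, such that for all $x\subseteq\nu$,
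$$x\in Z\iff\{i<\nu:x\cap i\in Z_i\}\in D.\tag{2}$$
Since $i\mapsto x\cap i$ represents $x$, this says that $\langle Z_i:i<\nu\rangle$ represents $Z$ in $Ult(V,D)$.

For $i<\kappa$ let $Z_i\subseteq\mathcal P(i)$ be a set not captured at $i$ if there is one, and $\emptyset$ otherwise. Let $j:V\to N$ have critical point $\kappa$, with $N$ closed under $2^\kappa$-sequences. Then $V$ and $N$ have the same subsets of $\mathcal P(\kappa)$ and agree on which are captured at $\kappa$. Put
$$Z=j(\langle Z_i:i<\kappa\rangle)(\kappa),\qquad D=\{S\subseteq\kappa:\kappa\in j(S)\}.$$
As $j(x)\cap\kappa=x$ for $x\subseteq\kappa$, (2) holds, so $Z$ is captured at $\kappa$. But by elementarity, $Z$ would not be captured if $N$ had any uncaptured subset of $\mathcal P(\kappa)$. So there is no such subset in $N$, and hence none in $V$. $\square$

We now define the model. Let $\kappa$ be supercompact and $\lambda>\kappa$ inaccessible. By Laver's theorem [L], after a forcing of size $\kappa$ we may assume that $\kappa$ remains supercompact in every $\kappa$-directed-closed forcing extension of $V$. Compute both $Q$ and $R=Coll(\kappa^+,{<}\lambda)$ in $V$. Let $G_0\times G_1\times H$ be generic for $Q\times Q\times R$, and put
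$$V_1=V[G_0\times G_1],\qquad W=V_1[H]=V[H][G_0][G_1].$$
These models have the following properties.

(a) In $V_1$, $\kappa$ is supercompact and $2^\kappa=\lambda$ is weakly inaccessible. Indeed, $Q\times Q\cong Q$ is $\kappa$-directed-closed and $\kappa^+$-c.c., and $\lambda^\kappa=\lambda$ in $V$.

(b) Every $\kappa$-sequence in $W$ of elements of $V_1$ belongs to $V_1$. This is Easton's lemma [J, Lemma 15.19]: a forcing closed under descending $\kappa$-sequences in $V$ adds no $\kappa$-sequence of ordinals over a $\kappa^+$-c.c. extension of $V$.

(c) In $V[H]$, in $V[H][G_0]$ and in $W$, $\kappa$ is inaccessible and $\lambda=\kappa^{++}$. For $V[H]$ this is the usual effect of the Levy collapse. No sequences of length less than $\kappa$ are added at any stage, so $Q$ is still the Cohen forcing of $V[H]$ and of $V[H][G_0]$, and it preserves their cardinals.

Choose a one-to-one family $\bar x$ as above in $V[G_0]$, where $2^\kappa=\lambda$. Let $\bar\sigma$ be given by $G_1$. By (a) and Lemma 1.4, there is in $V_1$ a normal measure $D$ on $\kappa$ with
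$$(\bar x,\bar\sigma)\in M=Ult(V_1,D).$$
By (b), $D$ is a normal measure in $W$ too, and $M$, $V_1$, $W$ have the same set ${}^\kappa2$. Hence $M$ and $W$ compute the same algebra $B=B(\bar x,\bar\sigma)$.

By (a), $\lambda$ is weakly inaccessible in $M$, and $\lambda\le(2^\kappa)^M<j_D(\kappa)$. So $\lambda$ is represented by a sequence $\langle\lambda_i:i<\kappa\rangle\in V_1$ of weakly inaccessible cardinals below $\kappa$.

**Lemma 1.5.** *Let $C$ be one of the six characteristics. Suppose that in $M$, $A$ is a Boolean algebra with $|A|\le\lambda$ and $C(A)=C^+(A)=\lambda$. Let $A$ be represented by a sequence $\langle A_i:i<\kappa\rangle\in V_1$ of Boolean algebras. Then in $W$,*
$$\prod_{i<\kappa}A_i/D\cong A,\qquad\prod_{i<\kappa}(\lambda_i,<)/D\cong(\lambda,<),$$
*and $C(A_i)=C^+(A_i)=\lambda_i$ for $D$-almost all $i$.*

*Proof:* In $V_1$ the two isomorphisms hold by the definition of $M$. There Łoś's theorem gives $|A_i|\le\lambda_i$ and $C(A_i)=C^+(A_i)=\lambda_i$ for almost all $i$. By (b), the ultraproducts are the same in $W$. Also by (b), the cardinals below $\kappa$ are unchanged, and an algebra of size less than $\kappa$ acquires no new subsets and no new one-to-one sequences. So its invariants are unchanged. $\square$

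**Lemma 1.6.** *The following hold both in $M$ and in $W$.*

*(i) For every sequence $\langle b_\gamma:\gamma<\lambda\rangle$ in $B$ there are $\gamma<\delta$ with $b_\gamma\subseteq b_\delta$.*

*(ii) For every $\theta<\lambda$, $B$ has an ideal-independent sequence of length $\theta$.*

*Proof:* By (c), Lemma 1.3 applies over the ground model $V[H][G_0]$. This gives (i) in $W$, and hence in $M\subseteq W$. For (ii) take $\langle a(\sigma_\theta*x_{\theta,\xi}):\xi<\theta\rangle$, which belongs to $M$. By (1), the point $\sigma_\theta*x_{\theta,\xi}$ lies in the $\xi$th term and in no other. $\square$

**Theorem 1.7.** *Let $\langle B_i:i<\kappa\rangle$ be a sequence of Boolean algebras representing $B$. In $W$:*

*(i) $Inc(B_i)=Inc^+(B_i)=\lambda_i$ for almost all $i$, so $|\prod_{i<\kappa}Inc(B_i)/D|=\kappa^{++}$;*

*(ii) $Inc^+(\prod_{i<\kappa}B_i/D)=\kappa^{++}$, so $Inc(\prod_{i<\kappa}B_i/D)=\kappa^+$.*

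*Proof:* Ideal-independent sequences are incomparable, so Lemma 1.6 gives $Inc^+(B)=\lambda$ in both $M$ and $W$. In $M$, $\lambda$ is a limit cardinal, and thus $Inc(B)=\lambda$. In $W$, $\lambda=\kappa^{++}$, and thus $Inc(B)=\kappa^+$. Since $B$ has at most $\lambda$ generators in $M$, Lemma 1.5 applies and yields both statements. $\square$

## 2. Other characteristics

We keep the notation of §1. The same algebras work for three more characteristics.

**Corollary 2.1.** *Let $C$ be $s$, $hL$ or $hd$. In $W$:*

*(i) $C(B_i)=C^+(B_i)=\lambda_i$ for almost all $i$, so $|\prod_{i<\kappa}C(B_i)/D|=\kappa^{++}$;*

*(ii) $C^+(\prod_{i<\kappa}B_i/D)=\kappa^{++}$, so $C(\prod_{i<\kappa}B_i/D)=\kappa^+$.*

*Proof:* Argue in either $M$ or $W$. Lemma 1.6(i) excludes left-separated sequences of length $\lambda$. Applied to the complements of the $b_\gamma$, it gives $\gamma<\delta$ with $b_\delta\subseteq b_\gamma$, so it also excludes right-separated ones. An ideal-independent sequence is both left- and right-separated. Together with Lemma 1.6(ii), this shows $C^+(B)=\lambda$ in both models. Conclude as in Theorem 1.7. $\square$

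For $\chi$ and $\pi\chi$ we use a lexicographic sum of ordinals, as in [ShSp, Definition 2.5].

**Definition 2.2.** Order $L=\{(\alpha,\xi):\xi\le\alpha<\lambda\}$ by letting $(\alpha,\xi)<(\beta,\eta)$ if either $x_{\alpha,0}<_{lex}x_{\beta,0}$, or $\alpha=\beta$ and $\xi<\eta$. Let $B'$ be the algebra of subsets of $L$ generated by the sets $L_z=\{w\in L:w<z\}$, $z\in L$.

Since $\bar x\in M$, the algebra $B'$ belongs to $M$ and has size $\lambda$ there.

**Lemma 2.3.** *The following hold both in $M$ and in $W$.*

*(i) Every ultrafilter $U$ on $B'$ has $\chi(U)<\lambda$.*

*(ii) For every infinite regular $\theta<\lambda$, some ultrafilter $U$ on $B'$ has $\pi\chi(U)\ge\theta$.*

*Proof:* Argue in either model. We only use that $\lambda$ is a regular cardinal above $\kappa$.

(i) A strictly monotone $\lambda$-sequence in $L$ would have $\lambda$ different first coordinates, by regularity. This is impossible, because $({}^\kappa2,<_{lex})$ has no strictly monotone $\kappa^+$-sequence [J, Lemma 9.5].

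The set $I=\{z:L_z\notin U\}$ is an initial segment of $L$. By the previous paragraph, $I$ has a cofinal subset $S$ and $L\setminus I$ has a coinitial subset $T$, both of size less than $\lambda$. Consider the filter generated by the sets $L\setminus L_z$, $z\in S$, and $L_z$, $z\in T$. It is contained in $U$, and it contains each generator of $B'$ or its complement. Hence it equals $U$, and $\chi(U)<\lambda$.

(ii) For $\xi<\theta$ let
$$J_\xi=L_{(\theta,\theta)}\setminus L_{(\theta,\xi)}=\{(\theta,\eta):\xi\le\eta<\theta\}.$$
These sets are nonempty and decreasing, so some ultrafilter $U$ contains them all. Their intersection is empty, so a nonempty set is contained in $J_\xi$ for only boundedly many $\xi<\theta$. As $\theta$ is regular, $\pi\chi(U)\ge\theta$. $\square$

**Corollary 2.4.** *Let $C$ be $\chi$ or $\pi\chi$, and let $\langle B'_i:i<\kappa\rangle$ be a sequence of Boolean algebras representing $B'$. In $W$:*

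*(i) $C(B'_i)=C^+(B'_i)=\lambda_i$ for almost all $i$, so $|\prod_{i<\kappa}C(B'_i)/D|=\kappa^{++}$;*

*(ii) $C^+(\prod_{i<\kappa}B'_i/D)=\kappa^{++}$, so $C(\prod_{i<\kappa}B'_i/D)=\kappa^+$.*

*Proof:* Recall that $\pi\chi(U)\le\chi(U)$. In $M$ the regular cardinals are unbounded in $\lambda$, so Lemma 2.3 gives $C(B')=C^+(B')=\lambda$. In $W$ the same lemma, with $\theta=\kappa^+$, gives $C(B')=\kappa^+$ and $C^+(B')=\kappa^{++}$. Now apply Lemma 1.5. $\square$

Finally, "almost all $i$" can be replaced by "all $i$" in Theorem 1.7 and both corollaries at once. Pick one index at which all the equalities hold, and use its $\lambda_i$, $B_i$ and $B'_i$ at every exceptional index. This does not change the ultraproducts, and it completes the proof of the statement in the introduction.
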